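# Position of the 347.6 G Feshbach resonance between $^{23}$Na and $^{87}$Rb atoms with bounded model dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on ultracold $^{23}$Na–$^{87}$Rb mixtures rely on the Feshbach resonance near 347.6 G. Its best published position, 347.648(33) G, comes from a coupled-channel fit whose model dependence has not been quantified. In this work, we bound the error of the relation between binding energy and magnetic field near an isolated resonance. The bound holds for any number of closed channels and for arbitrary short-range potentials. We then combine two published binding energies so that the magnetic moment of the molecular level cancels exactly and the background scattering length almost exactly. The potentials enter only through the pole strength, at 1.9 mG per percent, and through a remainder below 2 mG under stated isolation conditions. We obtain $B_0=347.644(8)$ G, with a further systematic allowance of 4 mG, and a correspondingly sharper mapping between magnetic field and scattering length.

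## I. Introduction

A Feshbach resonance (FR) lets a magnetic field $B$ set the interaction between ultracold atoms [1]. Close to the pole at $B_0$, the $s$-wave scattering length is approximately

$$a(B)=a_{\rm bg}\left(1-\frac{\Delta}{B-B_0}\right)=a_{\rm bg}+\frac{w}{B_0-B},\tag{1}$$

where $a_{\rm bg}$ is the background scattering length, $\Delta$ is the width and $w=a_{\rm bg}\Delta$ is the pole strength. The FR near 347.6 G between $^{23}$Na and $^{87}$Rb, both in $|F=1,m_F=1\rangle$, has been used to make polar molecules [2] and quantum droplets [3]. In such work, an error $\delta B_0$ becomes an error $w\,\delta B_0/(B-B_0)^2$ in $a$.

This resonance was first located by atom loss, at 347.8(3) G [4]. Association spectra analyzed with a square-well model then gave 347.64(3) G [5]. Guo *et al.* [6] measured binding energies of the Feshbach molecule (FM) by dissociation and refitted the singlet and triplet potentials. They obtained

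$$B_0=347.648(33)\ {\rm G},\qquad \Delta=4.259(2)\ {\rm G},\qquad a_{\rm bg}=76.33(1)\,a_0 .\tag{2}$$

To our knowledge these are still the best values, and the potentials remain in use [7]. However, the errors in Eq. (2) exclude model dependence. The potentials have more than 50 parameters, of which two were varied, and Ref. [6] judged a systematic evaluation to be impractical.

Analytic models avoid the large parameter space. Square-well [8] and quantum-defect [9,10] treatments describe the binding energy with a few parameters, and Naidon [11] has examined which parameters of a two-channel model are observable. These treatments reduce the problem to one effective closed-channel level. We know of no published bound on the error that this reduction causes in a fitted resonance position.

This work provides such a bound. We use Feshbach projection [12] in an $R$-matrix setting [13], with the projection chosen so that the magnetic field does not couple the resonant level to the other levels. The leading terms are the known quantum-defect relation [9,10]. The new results are the bound on the remainder and the determination of $B_0$ that follows from it. No new measurements or coupled-channel calculations are involved.

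The plan of the paper is as follows. Section II collects the data. In Sec. III, we derive the error bounds. In Sec. IV, we obtain $B_0$, its uncertainty and the mapping $a(B)$. Section V concludes.

## II. Binding energies of the $^{23}$Na$^{87}$Rb Feshbach molecule

We use two points from Ref. [6]. The deeper one is $E_2/h=611(6)$ kHz at $B_2=346.646(5)$ G. It is the only point near this resonance that entered the fit of the potentials.

The shallower one is the spectrum at $B_1=347.371(5)$ G, which shows no dissociation below 60 kHz. We identify it with the smallest fitted binding energy reported there, $E_1/h=61$ kHz, and check this identification in Sec. IV A. No numerical error is given for $E_1$. We assign 2 kHz, which exceeds the largest relative residual of the published fit (2%, or 1.2 kHz).

We use units with $\hbar^2/2\mu=1$, where $\mu$ is the reduced mass. A binding energy is then $E_{\rm b}=\kappa^2$, and an energy of $1\,a_0^{-2}$ corresponds to $h\times99.268$ GHz. The mean scattering length [14] is $\bar a=55.2\,a_0$ [6], which corresponds to a van der Waals length $\beta_6=115.5\,a_0$.

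## III. Coupled-channel modeling with arbitrary short-range potentials

### A. Hamiltonian and matching condition

The $s$-wave Hamiltonian is

$$\hat H=-\frac{d^2}{dR^2}+\hat H_{\rm Na}(B)+\hat H_{\rm Rb}(B)+\hat V(R).\tag{3}$$

We measure energies from the entrance threshold and write $x=B_0-B$.

We choose a radius $R_c\approx35\,a_0$, outside the range of exchange. Beyond $R_c$, we take $\hat V$ to be the spin-independent dispersion potential. We also take the entrance channel there to be uncoupled, with its spin function fixed at its form at $B_0$. These idealizations are assessed in Sec. IV B.

Inside $R_c$, $\hat V(R)$ may be any real symmetric matrix that is bounded below and independent of $B$. This allows arbitrary singlet and triplet curves, and also $R$-dependent hyperfine couplings.

The *inner system* is everything except the entrance channel at $R>R_c$. Its Hamiltonian depends on the field through a term $-xD$, where $D$ is the Zeeman operator per unit field minus its expectation value in the entrance channel. The former is at most $h\times2.81$ MHz/G in magnitude and the latter is $-h\times1.92$ MHz/G [3]. Hence

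$$\|D\|\le h\times4.8\ {\rm MHz/G}.\tag{4}$$

Let $u_0$ and $u_1$ be the zero-energy solutions in the dispersion potential with $u_0\to1$ and $u_1-R\to0$ at large $R$. They satisfy $u_0u_1'-u_0'u_1=1$. We choose $R_c$ so that $u_0(R_c)\ne0$.

At energy $-\kappa^2$, the entrance component of the regular inner solution has the same logarithmic derivative at $R_c$ as $u_1-\alpha u_0$ for some $\alpha$. This defines $\alpha(\kappa,x)$. The decaying outer solution defines $\alpha_{\rm b}(\kappa)$ in the same way. The scattering length and the bound states are then given by

$$a(B)=\alpha(0,x),\qquad \alpha(\kappa,x)=\alpha_{\rm b}(\kappa).\tag{5}$$

The function $\alpha_{\rm b}$ does not depend on the short-range potentials. For a $-C_6/R^6$ tail with $R_c\to0$, it is the scattering length of a single channel with a level at $-\kappa^2$. Gao [15] showed that in this case

$$\kappa^2=\frac{1}{(\alpha_{\rm b}-\bar a)^2}\left[1+\frac{g_1\bar a}{\alpha_{\rm b}-\bar a}+\frac{g_2\bar a^2}{(\alpha_{\rm b}-\bar a)^2}+\dots\right],$$

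with $g_1=\Gamma(1/4)^4/6\pi^2-2$ and $g_2=5g_1^2/4-2$. Inverting the series gives

$$\alpha_{\rm b}=\frac1\kappa+1.4590\,\bar a-0.7894\,\bar a^2\kappa+O(\bar a^3\kappa^2).\tag{6}$$

The bounds below hold for the exact $\alpha_{\rm b}$. Equation (6) is needed only for the numerical values.

Let $K$ be the inner Hamiltonian at $B_0$, with the boundary condition that the entrance component has the logarithmic derivative of $u_0$ at $R_c$. Let $\langle b|f\rangle$ be the entrance component of $f$ at $R_c$, divided by $u_0(R_c)$. We also write

$$X=\kappa^2-xD .$$

A solution of $(K+X)f=b$ obeys the Schrödinger equation in the inner region, and its entrance component obeys $u_0f'-u_0'f=1$ at $R_c$. It therefore matches $u_1-\alpha u_0$ in both value and slope. It follows that

$$\alpha=\alpha_c-\langle b|f\rangle,\qquad \alpha_c=u_1(R_c)/u_0(R_c).\tag{7}$$

### B. Error bounds

Since $a$ diverges at $B_0$, $K$ has a normalized zero-energy state $\psi_0$ with $\gamma=\langle b|\psi_0\rangle\neq0$. Its magnetic moment relative to the atoms is $\delta\mu=\langle\psi_0|D|\psi_0\rangle$. This is positive, because the FM lies below the resonance in field.

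Let $\mathcal H_1$ be the space of inner states orthogonal to $D\psi_0$. Because $\delta\mu\ne0$, every inner state can be written uniquely as $c\psi_0+f_1$ with $f_1\in\mathcal H_1$. Neither $K$ nor $D$ has a matrix element between $\psi_0$ and $\mathcal H_1$, which is the reason for this choice.

Let $K_1$ and $X_1$ be $K$ and $X$ projected onto $\mathcal H_1$. Let $n$ be the orthogonal projection of $\psi_0$ onto $\mathcal H_1$, so that $\|n\|\le1$. We express the isolation of the resonance by two conditions:

(i) $K_1$ has no spectrum within $E_g$ of zero.

(ii) The function $\phi=K_1^{-1}b$ satisfies $\|\phi\|^2\le N$.

Physically, $\phi$ is the nonresonant part of the zero-energy wavefunction in the inner region.

Suppose that $\rho=\|X\|/E_g<1$, and let $S=(K_1+X_1)^{-1}$. Projecting $(K+X)f=b$ onto $\psi_0$ and onto $\mathcal H_1$ gives

$$c\,(\kappa^2-x\,\delta\mu)+\kappa^2\langle n|f_1\rangle=\gamma,\qquad f_1=Sb-c\,\kappa^2Sn .$$

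We solve these for $c$ and insert $\langle b|f\rangle=c\gamma+\langle b|f_1\rangle$ into Eq. (7). This gives the exact identity

$$\alpha(\kappa,x)=A+\frac{w\,(1-\eta)^2}{x-y+\xi},\tag{8}$$

where

$$w=\frac{\gamma^2}{\delta\mu},\qquad y=\frac{\kappa^2}{\delta\mu},\qquad A=\alpha_c-\langle b|S|b\rangle,$$

$$\eta=\frac{\kappa^2}{\gamma}\langle n|S|b\rangle,\qquad \xi=y\,\kappa^2\langle n|S|n\rangle .$$

Let $a_{\rm bg}$ be the value of $A$ at $X=0$. The identity $S=(1+K_1^{-1}X_1)^{-1}K_1^{-1}$ and conditions (i) and (ii) give

$$\|S\|\le\frac{1}{E_g(1-\rho)},\qquad \|Sb\|\le\frac{\sqrt N}{1-\rho}.$$

The resolvent identity gives $A-a_{\rm bg}=\langle\phi|X|Sb\rangle$. We now apply the Cauchy–Schwarz inequality, using $\kappa^4/\gamma^2=\kappa^2y/w$, and obtain

$$|A-a_{\rm bg}|\le\bar A=\frac{N\|X\|}{1-\rho},\qquad
|\eta|\le\bar\eta=\frac{\sqrt{N\kappa^2y/w}}{1-\rho},\qquad
|\xi|\le\bar\xi=\frac{y\,\kappa^2}{E_g(1-\rho)}.\tag{9}$$

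At $\kappa=0$, the quantities $y$, $\eta$ and $\xi$ all vanish. Equations (8) and (9) then give

$$\left|a(B)-a_{\rm bg}-\frac{w}{x}\right|\le\frac{N\|D\|\,|x|}{1-\rho}.\tag{10}$$

This identifies $w$ and $a_{\rm bg}$ with the parameters of Eq. (1), and bounds the error of that equation.

For a bound state with $\alpha_{\rm b}>a_{\rm bg}$, we define

$$z=\frac{w}{\alpha_{\rm b}(\kappa)-a_{\rm bg}},\qquad \tau=\frac{z\,(A-a_{\rm bg})}{w},\qquad \bar\tau=\frac{z\bar A}{w}.$$

Setting $\alpha=\alpha_{\rm b}$ in Eq. (8) gives

$$x-y+\xi=z\,\frac{(1-\eta)^2}{1-\tau}.\tag{11}$$

Provided that $\bar\eta<1$ and $\bar\tau<1$, we therefore have

$$\boxed{\;B_0-B=\frac{E_{\rm b}}{\delta\mu}+\frac{w}{\alpha_{\rm b}(\kappa)-a_{\rm bg}}+r,\qquad
|r|\le z\left[\frac{(1+\bar\eta)^2}{1-\bar\tau}-1\right]+\bar\xi .\;}\tag{12}$$

The square bracket also covers the largest downward deviation, because $(1+\bar\eta)^2/(1-\bar\tau)+(1-\bar\eta)^2/(1+\bar\tau)\ge2$.

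Equations (10) and (12) hold for every Hamiltonian of Sec. III A that satisfies conditions (i) and (ii). They require neither weak coupling nor a single closed channel.

## IV. Resonance position and scattering length

### A. Extrapolation to threshold

The first term in Eq. (12) is proportional to $E_{\rm b}$. For any weights with $\sum_i l_i=1$ and $\sum_i l_iE_i=0$, it drops out and leaves $B_0=\sum_i l_i(B_i+z_i+r_i)$. For two points,

$$B_0=(1+\lambda)(B_1+z_1+r_1)-\lambda\,(B_2+z_2+r_2),\qquad \lambda=\frac{E_1}{E_2-E_1}=0.1109 .\tag{13}$$

This does not contain $\delta\mu$. The same weights also remove $a_{\rm bg}$ almost completely, because $\partial z/\partial a_{\rm bg}=z^2/w$ is nearly proportional to $E_{\rm b}$.

We take $w=325.09\,a_0\,$G and $a_{\rm bg}=76.33\,a_0$ from Eq. (2). The terms of Eq. (13) are listed in Table I.

**Table I.** Input data and the quantities derived from them.

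| $i$ | $B_i$ (G) | $E_i/h$ (kHz) | $1/\kappa_i$ ($a_0$) | $\alpha_{\rm b}$ ($a_0$) | $z_i$ (G) | $B_i+z_i$ (G) |
|---|---|---|---|---|---|---|
| 1 | 347.371(5) | 61(2) | 1275.7 | 1354.3 | 0.2544 | 347.6254 |
| 2 | 346.646(5) | 611(6) | 403.1 | 477.6 | 0.8101 | 347.4561 |

Apart from the remainder, the result is

$$B_0=(347.6254+0.1109\times0.1693)\ {\rm G}=347.644\ {\rm G}.$$

Two checks are available. First, Table I implies $\delta\mu/h\approx3.25$ MHz/G, or $\delta\mu=2.3(2)\,\mu_B$. This is compatible with the value $2.66(29)\,\mu_B$ of Ref. [5].

Second, we can calibrate Eq. (12) on the coupled-channel curve of Ref. [6], using its $B_0$ and point 2. It then predicts 62.4 kHz at $B_1$. This differs from 61 kHz by about 2%, the residual level reported there, and supports the identification made in Sec. II.

### B. Uncertainties

**Isolation of the resonance.** Conditions (i) and (ii) are assumptions about the real system, but their constants can be estimated.

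The only other $s$-wave FR in this channel below 1000 G lies 131 G higher and has $w'=250\,a_0\,$G [6]. Its level is mainly singlet [4], so its relative moment is $\delta\mu'/h\approx1.9$ MHz/G. At $B_0$ this level lies about 250 MHz from threshold, and it contributes

$$\frac{w'}{\delta\mu'\,(131\ {\rm G})^2}\approx760\,a_0^3$$

to $\|\phi\|^2$. In the WKB approximation, the entrance channel inside $R_c$ adds

$$\frac{[\bar a^2+(a_{\rm bg}-\bar a)^2]\,R_c^4}{8\bar a\beta_6^2}\approx890\,a_0^3 .$$

The least-bound level of the entrance channel lies mostly outside $R_c$ and is accounted for by $\alpha_{\rm b}$. We adopt $E_g/h=100$ MHz and $N=4000\,a_0^3$, each with a margin of more than a factor of 2.

**Remainder.** We evaluate the bound over the ranges $315\le w/(a_0\,{\rm G})\le335$ and $66\le a_{\rm bg}/a_0\le87$. We allow an error of $3\bar a^3\kappa^2$ in Eq. (6). We also use the fact that $B_0$ is within 0.1 G of 347.646 G, as the loss position of 347.61(2) G shows independently [6].

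These ranges give $x_1\le0.375$ G, $x_2\le1.1$ G, $z_1\le0.265$ G and $0.759\le z_2/{\rm G}\le0.866$. With $\|X\|\le\kappa^2+|x|\,\|D\|$ and Eq. (4),

$$\rho_1\le0.019,\qquad \rho_2\le0.059,\qquad \bar\tau_1\le7\times10^{-5},\qquad \bar\tau_2\le7\times10^{-4}.$$

No value of $\delta\mu$ needs to be assumed, because $y$ can be bounded from the same equations:

1. The right side of Eq. (11) is non-negative and $\bar\xi_2\le0.0065\,y_2$. Hence $y_2\le1.11$ G.
2. This gives $\bar\eta_2\le0.010$ and $|r_2|\le26$ mG.
3. Then $y_2=x_2-z_2-r_2\le0.37$ G, and $y_1=y_2E_1/E_2\le0.037$ G.
4. These values give $\bar\eta_1\le5.5\times10^{-4}$ and $\bar\eta_2\le5.8\times10^{-3}$. Hence $|r_1|\le0.34$ mG and $|r_2|\le13.2$ mG.

The remainder in Eq. (13) is therefore bounded by

$$(1+\lambda)|r_1|+\lambda|r_2|<1.9\ {\rm mG}.\tag{14}$$

**Dependence on the potentials.** Apart from Eq. (14), the short-range potentials enter only through $w$ and $a_{\rm bg}$, with

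$$w\frac{\partial B_0}{\partial w}=(1+\lambda)z_1-\lambda z_2=0.193\ {\rm G},\qquad
\frac{\partial B_0}{\partial a_{\rm bg}}=\frac{(1+\lambda)z_1^2-\lambda z_2^2}{w}=-0.003\ {\rm mG}/a_0 .\tag{15}$$

Table II compares these sensitivities with those of a calibration on point 2 alone, $B_0=B_2+y_2+z_2$, which is how the fit of Ref. [6] locates the resonance.

**Table II.** Change in $B_0$, in mG, caused by a change in each potential-dependent parameter.

| Change | Calibration on point 2 | Eq. (13) |
|---|---|---|
| $w$ by +1% | +8.1 | +1.9 |
| $\delta\mu$ by +1% | −1.9 | 0 |
| $a_{\rm bg}$ by $+1\,a_0$ | +2.0 | −0.003 |

The earlier coupled-channel model [4] was fitted to different data and included $R$-dependent hyperfine couplings. It placed the pole 0.1 G higher, yet its pole strength, $66.77\times4.89=326.5\,a_0\,$G, differs from that of Eq. (2) by only 0.4%. We assign $w$ an uncertainty of 1%. Even an error of 10% would move $B_0$ by only 19 mG.

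**Other systematic effects.** The following three contributions are estimates, not proved bounds.

The allowance of $3\bar a^3\kappa^2$ in Eq. (6) contributes 0.8 mG. Higher dispersion terms and the finite value of $R_c$ mainly add a constant to $\alpha_{\rm b}$. This is equivalent to changing $a_{\rm bg}$, and has a negligible effect.

Dipolar coupling to $d$ waves shifts both the pole and the binding-energy curve by 3 to 4 mG [6]. A common shift is already contained in the measured $B_i$. The differential part contributes at most about 1.1 mG.

The entrance spin function, which we held fixed beyond $R_c$, actually turns by $4\times10^{-4}$ rad/G. The closed-channel amplitude of $\psi_0$ at $R_c$ is roughly ten times its entrance amplitude, so $\gamma$ changes by about 0.4% per gauss. At zero energy this is absorbed into $a_{\rm bg}$. What remains acts as a term $\eta\sim0.004\,y/{\rm G}$ and moves $B_0$ by about 0.2 mG.

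**Table III.** Error budget for $B_0$. Standard uncertainties are added in quadrature and systematic allowances linearly.

| Source | Coefficient | Contribution (mG) |
|---|---|---|
| $B_1$ | 1.111 | 5.6 |
| $B_2$ | −0.111 | 0.6 |
| $E_1/h$ | 2.66 mG/kHz | 5.3 |
| $E_2/h$ | −0.109 mG/kHz | 0.7 |
| $w$ (1%) | Eq. (15) | 1.9 |
| **Standard uncertainty** | | **8** |
| Remainder, Eq. (14) | | 1.9 |
| Expansion of $\alpha_{\rm b}$ | | 0.8 |
| Dipolar coupling | | 1.1 |
| Spin rotation | | 0.2 |
| $a_{\rm bg}$ ($\pm10\,a_0$) | | 0.1 |
| **Systematic allowance** | | **4** |

The contributions are collected in Table III. The final result is

$$\boxed{\;B_0=347.644(8)\ {\rm G},\quad\text{with a systematic allowance of }\pm4\ {\rm mG}.\;}\tag{16}$$

This agrees with Eq. (2) and has one quarter of its standard uncertainty. Part of the gain comes simply from propagating the measurement errors through a closed formula. The essential difference is that Eq. (16) includes the model dependence, which Eq. (2) omits.

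### C. Mapping between magnetic field and scattering length

The resulting mapping is

$$a(B)=76.33\,a_0\left(1-\frac{4.259\ {\rm G}}{B-347.644\ {\rm G}}\right).\tag{17}$$

Table IV compares it with Eq. (2) on both sides of the pole and in the region used for droplets [3]. At 349.9 G, Eq. (10) limits the error of the single-pole form itself to $0.5\,a_0$.

**Table IV.** Scattering length in $a_0$. Parentheses give the error from the uncertainty in $B_0$, which is 33 mG for Ref. [6] and the measurement part of Table III (7.7 mG) for this work. The last column gives the change in Eq. (17) when $w$ increases by 1%, including the induced shift of $B_0$. An error in $a_{\rm bg}$ at fixed $w$ adds directly to $a$.

| $B$ (G) | Ref. [6] | This work | $w$ +1% |
|---|---|---|---|
| 347.300 | 1010(89) | 1021(21) | +4 |
| 348.000 | −847(87) | −837(20) | −14 |
| 349.900 | −68.0(2.1) | −67.8(0.5) | −1.6 |

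In the droplet region, the accuracy is now limited by the pole strength and no longer by the pole position.

## V. Conclusion

We have derived explicit error bounds for the scattering length and the binding energy near an isolated Feshbach resonance. They apply to any number of closed channels and to arbitrary short-range potentials. For the $^{23}$Na–$^{87}$Rb resonance near 347.6 G, they reduce the model dependence of the pole position to one parameter and a remainder below 2 mG. Two published binding energies then give $B_0=347.644(8)$ G, with a systematic allowance of 4 mG. The associated standard uncertainty in $a(B)$ is four times smaller than before.

The result is not entirely free of the potentials. The values of $w$ and $a_{\rm bg}$ still come from coupled-channel calculations, and the isolation constants $E_g$ and $N$ are estimated. The error bar on $E_1$ is our own assignment, and Table III allows it to be rescaled. We have not improved the resonance near 478.7 G, for which Ref. [6] quotes only one binding energy numerically. A third accurate binding energy near 347.6 G would allow weights that also satisfy $\sum_i l_iz_i=0$, which would remove $w$ from the determination of $B_0$.
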